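\documentclass[a4paper,12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{palatino}

\title[Leading terms of symplectic invariant tensors]
{Leading terms of symplectic invariant tensors and the orthogonal
decomposition of symplectic invariant derivations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary~17B40, Secondary~17B01, 20G05}
\keywords{derivation Lie algebra, free Lie algebra, invariant tensor,
highest weight vector, Young diagram}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Hq}{H_{\mathbb{Q}}}
\newcommand{\hg}{\mathfrak{h}_{g,1}}
\newcommand{\Lg}{\mathcal{L}_{g,1}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathfrak{S}}
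\newcommand{\la}{\lambda}

\begin{document}

\begin{abstract}
Morita, Sakasai and Suzuki decomposed the $\mathrm{Sp}$-invariant part of the
Lie algebra $\mathfrak{h}_{g,1}$ of symplectic derivations into orthogonal
summands indexed by Young diagrams, and expressed their dimensions by
characters of symmetric groups. We give a short proof of this theorem for every
genus and degree.

First we observe that the canonical metric is the restriction of the ordinary
Euclidean metric on tensors. Second we show, by inspecting three operators, that
the leading term of an invariant tensor is a highest weight vector for the general
linear group. These two facts replace the first fundamental theorem of invariant
theory, the Hanlon--Wales theorem and the restriction law from $\mathrm{GL}$ to
$\mathrm{Sp}$. Finally, as a supplement, we deduce the eigenvalues attached to the
summands from the decomposition.
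\end{abstract}

\maketitle

\section{Introduction and statements of the main results}\label{sec:intro}

Let $\Hq$ be the first rational homology group of a compact oriented surface
$\Sigma_{g,1}$ with connected non-empty boundary and genus $g\geq 1$. We write $u\cdot v$
for the intersection number and fix a symplectic basis $x_1,y_1,\ldots,x_g,y_g$
with $x_i\cdot y_i=1$. The groups $\GL=\GL(2g,\Q)$ and $\Sp=\Sp(2g,\Q)$ act on the
tensor algebra of $\Hq$, which contains the free Lie algebra
$\Lg=\bigoplus_k\Lg(k)$ on $\Hq$. The symplectic derivations of $\Lg$ form a graded
Lie algebra $\hg$, whose degree $k$ part is identified as usual with
$$
\hg(k)=\mathrm{Ker}\left(\Hq\otimes\Lg(k+1)\overset{[\ ,\ ]}{\longrightarrow}
\Lg(k+2)\right)\subset \Hq^{\otimes(k+2)}.
$$
This is a $\GL$-submodule. The {\it canonical metric} of Morita \cite{morita} is
the restriction to $(\Hq^{\otimes 2m})^{\Sp}$ of the symmetric bilinear form
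$$
B(u_1\otimes\cdots\otimes u_{2m},\,v_1\otimes\cdots\otimes v_{2m})
=\prod_{i=1}^{2m}u_i\cdot v_i .
$$
Its positivity is part of what has to be proved.

We follow the notation of \cite{mss}. A Young diagram
$\la=[\la_1\cdots\la_h]$ has $|\la|$ boxes and $h=h(\la)$ rows, and
$\la^\delta=[\la_1\la_1\cdots\la_h\la_h]$ is obtained by repeating each row.
For $|\nu|=n$, the irreducible representations of $\GL$ and of the symmetric group
$\Sym_n$ labeled by $\nu$ are $\nu_{\GL}$ and $\nu_{\Sym_n}$, and the character of the
latter is $\chi_\nu$. Let $V_\nu\subset\Hq^{\otimes n}$ be the sum of all the copies
of $\nu_{\GL}$. For $|\la|=k+1$ we put
$$
H_\la=\hg(2k)^{\Sp}\cap V_{\la^\delta}.
$$
These are the subspaces considered in \cite{mss}. The purpose of this paper is
to give a simple proof of the main structure theorem about them.

\begin{thm}[Morita, Sakasai and Suzuki {\cite[Theorem 1.1]{mss}}]\label{thm:main}
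Let $g\geq1$ and $k\geq0$. The form $B$ is positive definite on $\hg(2k)^{\Sp}$, and
$$
\hg(2k)^{\Sp}=\bigoplus_{|\la|=k+1,\ h(\la)\leq g}H_\la
$$
is an orthogonal direct sum. Each of these summands satisfies
$$
\dim H_\la=\frac{1}{(2k+2)!}\sum_{\gamma\in\Sym_{2k+2}}
\chi_{2k}(\gamma)\,\chi_{\la^\delta}(\gamma).
$$
Here $\chi_{2k}$ is Kontsevich's character. With $\mu$ the M\"obius function and
$a\geq2$, its values are
\begin{align*}
\chi_{2k}(1^{2k+2})&=(2k)!,\\
\chi_{2k}(1^1a^b)&=(b-1)!\,a^{b-1}\mu(a)&&(ab=2k+1),\\
\chi_{2k}(a^b)&=-(b-1)!\,a^{b-1}\mu(a)&&(ab=2k+2),
\end{align*}
and it is zero on the remaining cycle types.
\end{thm}

Our proof is based on leading terms. Rename the basis as
$$
(e_1,e_2,\ldots,e_{2g-1},e_{2g})=(x_1,y_1,\ldots,x_g,y_g).
$$
The {\it weight} of a monomial $e_{a_1}\otimes\cdots\otimes e_{a_n}$ is the sequence
$(\nu_1,\ldots,\nu_{2g})$ in which $\nu_a$ counts the occurrences of $e_a$. We order
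weights lexicographically. The {\it leading term} of a non-zero tensor is its
non-zero weight component of largest weight, and that of $0$ is $0$.

\begin{thm}\label{thm:lead}
Let $M$ be any $\GL$-submodule of $\Hq^{\otimes 2m}$. Then $B$ is positive definite
on $M^{\Sp}$, and $M^{\Sp}$ is the orthogonal direct sum of the subspaces
$M^{\Sp}\cap V_{\la^\delta}$ with $|\la|=m$ and $h(\la)\leq g$. Taking leading terms
is a linear isomorphism from $M^{\Sp}\cap V_{\la^\delta}$ onto the space of highest
weight vectors of weight $\la^\delta$ in $M$. In particular, its dimension is the
multiplicity of $\la^\delta_{\GL}$ in $M$.
\end{thm}

We compare this with earlier work. The proof in \cite{mss} presents the
invariant tensors by linear chord diagrams, using Weyl's first fundamental theorem.
It obtains positivity and orthogonality from the eigenvalues of the intersection matrix
of these diagrams. The eigenvalues were found by Hanlon and Wales \cite{hw}; see
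Morita \cite{morita} for another derivation and Zinn-Justin \cite{zj} for a compact one.
The dimensions then come from the restriction law for $\Sp\subset\GL$ and
Kontsevich's character formula \cite{kontsevich}, through \cite[Corollary 3.2]{mssc}.
Morita \cite[Section 3]{morita} also points out that the $\Sym_{2m}$-module structure of
$(\Hq^{\otimes 2m})^{\Sp}$, though not the metric statement, follows from
Schur--Weyl duality and the restriction law.

We follow the outline of this last remark, but quote none of the results just listed
except Schur--Weyl duality. The only other input is the
Poincar\'e--Birkhoff--Witt theorem. Positivity follows from one identity
(Lemma \ref{lem:metric}), and the necessary case of the restriction law follows from a
comparison of weights (Lemma \ref{lem:lead}). No chord diagram or eigenvalue enters,
and the unstable genera need no separate treatment.

\begin{remark}
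The ingredients have classical antecedents. The compatible complex structure in
Lemma \ref{lem:metric} is a standard device. The value of $\dim(\nu_{\GL})^{\Sp}$ in
Proposition \ref{prop:line} goes back to Littlewood \cite{littlewood} and is a case of
the Cartan--Helgason theorem. It is usually derived from identities for Schur
functions or from a dense orbit of a Borel subgroup (see \cite{gw}\cite{procesi}).
Passing to leading terms is an elementary form of the contraction of group actions
studied by Popov \cite{popov}. The derivation of Kontsevich's character from the
Witt--Brandt formula in Section \ref{sec:char} is that of Morita, Sakasai and Suzuki
\cite{msss}, and we include it so that nothing is left to quotation.
\end{remark}

Theorem \ref{thm:lead} is proved in Section \ref{sec:lead} and Theorem \ref{thm:main}
in Section \ref{sec:char}. Section \ref{sec:eigen} is a supplement which is not needed
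for either proof. There we recover the description of the summands by eigenvalues given
in \cite{mss}.

\section{Canonical metric and leading terms of invariant tensors}\label{sec:lead}

An endomorphism of $\Hq$, regarded as an element of $\mathfrak{gl}(2g,\Q)$, acts on
tensors by the Leibniz rule. Let $E_{ab}$ send $e_b$ to $e_a$ and the other basis
vectors to zero. It shifts all weights by the same vector, upward if $a<b$ and
downward if $a>b$. A {\it highest weight vector} is a tensor of a single weight
which is killed by every $E_{a,a+1}$.

We use Schur--Weyl duality in the following form (see
\cite[Theorem 6.3 and Lecture 15]{fh} or \cite[Chapter 9]{procesi}; it holds over $\Q$).
As a $\GL\times\Sym_n$-module,
\begin{equation}\label{eq:sw}
\Hq^{\otimes n}=\bigoplus_{|\nu|=n,\ h(\nu)\leq 2g}V_\nu,\qquad
V_\nu\cong\nu_{\GL}\otimes\nu_{\Sym_n}.
\end{equation}
The $\nu_{\GL}$ are irreducible and pairwise non-isomorphic, and so are the
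$\nu_{\Sym_n}$. The highest weight vectors of $\nu_{\GL}$ form a line, of weight $\nu$.

Let $\langle\ ,\ \rangle$ be the Euclidean metric on $\Hq^{\otimes n}$ for which
the monomials are orthonormal.

\begin{lem}\label{lem:metric}
On $(\Hq^{\otimes 2m})^{\Sp}$ we have $B=\langle\ ,\ \rangle$. The subspaces $V_\nu$
are mutually orthogonal for $\langle\ ,\ \rangle$.
\end{lem}

\begin{proof}
Define $J\in\Sp$ by $Jx_i=y_i$ and $Jy_i=-x_i$. Then $u\cdot Jv=\langle u,v\rangle$
on $\Hq$. If $\eta$ is invariant, we therefore have
$$
B(\xi,\eta)=B(\xi,J^{\otimes 2m}\eta)=\langle\xi,\eta\rangle .
$$
Permutations of the factors are isometries. Hence the orthogonal projection onto $V_\nu$
commutes with them, and it kills the other summands of \eqref{eq:sw} by Schur's lemma.
\end{proof}

The next lemma is the key step.

\begin{lem}\label{lem:lead}
The leading term of a non-zero $\Sp$-invariant tensor is a highest weight vector,
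and its weight $\nu$ satisfies $\nu_{2i-1}=\nu_{2i}$ for all $i$.
\end{lem}

\begin{proof}
Let $\xi$ be the tensor and $\xi_0$ its leading term. The transvections
$u\mapsto u+t(v\cdot u)v$ $(t\in\Q)$ fix $\xi$. Taking the coefficient of $t$ and
polarizing in $v$, we see that $\xi$ is killed by all the operators
$$
X_{v,w}:u\mapsto (v\cdot u)w+(w\cdot u)v\qquad(v,w\in\Hq).
$$
We need three of them:
\begin{align*}
X_{x_i,y_i}&=E_{2i,2i}-E_{2i-1,2i-1},\\
X_{x_i,x_i}&=2E_{2i-1,2i},\\
-X_{y_i,y_{i+1}}&=E_{2i,2i+1}+E_{2i+2,2i-1}\qquad(i<g).
\end{align*}
The first two kill each weight component of $\xi$. This gives $\nu_{2i-1}=\nu_{2i}$
and $E_{2i-1,2i}\,\xi_0=0$. In the third, $E_{2i,2i+1}$ raises weights and
$E_{2i+2,2i-1}$ lowers them. Thus $E_{2i,2i+1}\,\xi_0$ has larger weight than every
other term of $X_{y_i,y_{i+1}}\xi=0$, so it vanishes as well.
\end{proof}

\begin{prop}\label{prop:line}
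Let $W\subset\Hq^{\otimes n}$ be a copy of $\nu_{\GL}$. If $\nu=\la^\delta$ for some
$\la$, then $W^{\Sp}$ is a line, spanned by a tensor whose leading term is a non-zero
highest weight vector of $W$. Otherwise $W^{\Sp}=0$.
\end{prop}

\begin{proof}
The module $W$ contains the weight components of its elements. By
Lemma \ref{lem:lead}, the leading term of a non-zero element of $W^{\Sp}$ lies on the
highest weight line of $W$. Taking the component of weight $\nu$ therefore embeds
$W^{\Sp}$ in this line, and $W^{\Sp}\neq0$ forces $\nu_{2i-1}=\nu_{2i}$ for all $i$.

It remains to find a non-zero invariant when $\nu=\la^\delta$, where $h(\la)\leq g$
by \eqref{eq:sw}. For $j\leq g$, the invariant
$$
\omega_j=\Bigl(\sum_{i=1}^g x_i\wedge y_i\Bigr)^{\wedge j}
\in\wedge^{2j}\Hq\subset\Hq^{\otimes 2j}
$$
has leading term $j!\,e_1\wedge\cdots\wedge e_{2j}$. Let $j_1,\ldots,j_s$ be the column
lengths of $\la$. Leading terms are multiplicative under tensor products, so the
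invariant $\Omega=\omega_{j_1}\otimes\cdots\otimes\omega_{j_s}$ has leading weight
$\la^\delta$. Now split $\Hq^{\otimes n}$ into irreducible $\GL$-modules. The components
of $\Omega$ are invariant. Since the sum is direct, their leading terms cannot cancel,
so one of them has leading weight $\la^\delta$. By the first paragraph, it lies in a copy
of $\la^\delta_{\GL}\cong W$.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:lead}$]
We have $M=\bigoplus_\nu(M\cap V_\nu)$, and each $M\cap V_\nu$ is a direct sum of
copies of $\nu_{\GL}$. By Proposition \ref{prop:line}, only the copies with
$\nu=\la^\delta$ contain non-zero invariants. Each of these contributes one line, which the
leading term carries onto its highest weight line. The condition $h(\la^\delta)\leq 2g$
means $h(\la)\leq g$. Positivity and orthogonality follow from Lemma \ref{lem:metric}.
\end{proof}

\section{Character of $\hg(2k)$ and dimensions of the summands}\label{sec:char}

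We regard characters of $\GL$ as polynomials in the entries $t=(t_1,\ldots,t_{2g})$
of a diagonal matrix. Let $s_\nu$ and $\ell_n$ be the characters of $\nu_{\GL}$ and
$\Lg(n)$, and put $p_a=t_1^a+\cdots+t_{2g}^a$. We first recall the Witt--Brandt
formula (see \cite[Chapter 8]{r}) with its usual proof.

\begin{lem}\label{lem:witt}
$\displaystyle \ell_n=\frac1n\sum_{ab=n}\mu(a)\,p_a^b$.
\end{lem}

\begin{proof}
The tensor algebra is the enveloping algebra of $\Lg$. The Poincar\'e--Birkhoff--Witt
theorem therefore gives $(1-p_1)^{-1}=\prod_\beta(1-t^\beta)^{-1}$, where $\beta$ runs over
the weights of $\Lg$ with multiplicity. The degree $n$ part of the logarithm reads
$p_1^n=\sum_{ab=n}b\,\ell_b(t_1^a,\ldots,t_{2g}^a)$, and M\"obius inversion gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{thm:main}$]
Put $n=2k+2$ and apply Theorem \ref{thm:lead} to $M=\hg(2k)$. It only remains to
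compute the multiplicity of $\la^\delta_{\GL}$ in $M$. Since $\Hq$ generates $\Lg$, the
bracket $\Hq\otimes\Lg(n-1)\to\Lg(n)$ is onto. Hence the character of $M$ is
$$
p_1\ell_{n-1}-\ell_n=\frac{p_1^n}{n(n-1)}
+\sum_{\substack{ab=n-1\\ a\geq2}}\frac{\mu(a)}{ab}\,p_1p_a^b
-\sum_{\substack{ab=n\\ a\geq2}}\frac{\mu(a)}{ab}\,p_a^b .
$$
For $\gamma\in\Sym_n$, let $p_\gamma$ be the product of the $p_a$ over the cycle lengths
$a$ of $\gamma$. When $a\geq2$, a conjugacy class of type $1^1a^b$ or $a^b$ has
$n!/(a^b\,b!)$ elements. So the right hand side equals
$$
\frac1{n!}\sum_{\gamma\in\Sym_n}\chi_{2k}(\gamma)\,p_\gamma .
$$
The trace of $(\mathrm{diag}(t),\gamma)$ on $\Hq^{\otimes n}$ is $p_\gamma$, so
\eqref{eq:sw} gives $p_\gamma=\sum_{h(\nu)\leq2g}\chi_\nu(\gamma)s_\nu$. The irreducible
characters $s_\nu$ are linearly independent, and the coefficient of $s_{\la^\delta}$
is the number stated in the theorem. This completes the proof.
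\end{proof}

\begin{example}
For $\hg(6)^{\Sp}$ the formula becomes
$$
\dim H_\la=\tfrac1{56}\chi_{\la^\delta}(1^8)-\tfrac17\chi_{\la^\delta}(1^17^1)
+\tfrac18\chi_{\la^\delta}(2^4)\qquad(h(\la)\leq g).
$$
The values are listed in Table \ref{tab:6}. They give the total dimensions $1$, $4$ and $5$
for $g=1$, $g=2$ and $g\geq3$, in agreement with \cite{mss}.
\end{example}

\begin{table}[h]
\caption{Orthogonal decomposition of $\hg(6)^{\Sp}$}\label{tab:6}
\begin{center}
\begin{tabular}{|c|r|r|r|c|}
\hline
$\la$ & $\chi_{\la^\delta}(1^8)$ & $\chi_{\la^\delta}(1^17^1)$
& $\chi_{\la^\delta}(2^4)$ & $\dim H_\la$\\
\hline
$[4]$ & $14$ & $0$ & $6$ & $1$\\
$[31]$ & $56$ & $0$ & $8$ & $2$\\
$[2^2]$ & $14$ & $0$ & $6$ & $1$\\
$[21^2]$ & $20$ & $-1$ & $4$ & $1$\\
$[1^4]$ & $1$ & $1$ & $1$ & $0$\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Eigenvalues of the summands}\label{sec:eigen}

In \cite{mss} the summands are first constructed inside eigenspaces. Here we show that
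this description is a consequence of Theorem \ref{thm:lead}. Put $n=2m$ and
$U_\la=(V_{\la^\delta})^{\Sp}$. By \eqref{eq:sw} and Proposition \ref{prop:line},
$$
(\Hq^{\otimes n})^{\Sp}=\bigoplus_{|\la|=m,\ h(\la)\leq g}U_\la,\qquad
U_\la\cong(\la^\delta)_{\Sym_n},
$$
and $H_\la=\hg(n-2)\cap U_\la$.

Let $\omega_0=\sum_i(x_i\otimes y_i-y_i\otimes x_i)$. For a linear chord diagram $C$,
that is, a partition of $\{1,\ldots,n\}$ into pairs, let $a_C$ be the tensor with a copy of
$\omega_0$ in each pair of positions $i<j$ of $C$. Define
$$
G_m(\xi)=\sum_C\langle a_C,\xi\rangle\,a_C ,\qquad G_0=1.
$$
This operator does not depend on the signs chosen for the $a_C$. It is
$\Phi\circ\mathcal K$ in the notation of \cite[Section 6]{mss}, and its non-zero
eigenvalues are those of the intersection matrix $(B(a_C,a_{C'}))$.

\begin{prop}[Hanlon and Wales \cite{hw}, Morita \cite{morita}]\label{prop:eigen}
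The operator $G_m$ acts on $U_\la$, and hence on $H_\la$, by the scalar
$$
\theta_\la=\prod_{(r,c)\in\la}(2g+1-2r+c),
$$
where $(r,c)$ denotes the box in row $r$ and column $c$.
\end{prop}

We use one further standard fact (see \cite{ov}). The restriction of $\nu_{\Sym_n}$ to
$\Sym_{n-1}$ is the direct sum of the $\rho_{\Sym_{n-1}}$, where $\rho$ runs over the
diagrams obtained from $\nu$ by removing one box. If that box is $(r,c)$, then the
Jucys--Murphy element $Y=\sum_{i<n}(i\ n)$ acts on the summand by $c-r$. The use of $Y$ for
these eigenvalues is due to Zinn-Justin \cite{zj}, and \eqref{eq:cas} below is a form
of the Casimir identity behind Nazarov's Jucys--Murphy elements for the Brauer algebra
\cite{nazarov}.

\begin{proof}
Let $K_i:\Hq^{\otimes n}\to\Hq^{\otimes(n-2)}$ take the intersection number of the
$i$-th factor with the last one. Its Euclidean adjoint $K_i^*$ inserts $\omega_0$ in these
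positions. Sorting the diagrams by the partner of $n$ gives
$G_m=\sum_{i<n}K_i^*G_{m-1}K_i$.

We claim that every invariant $\xi$ satisfies
\begin{equation}\label{eq:cas}
\sum_{i<n}K_i^*K_i\,\xi=(2g+1+Y)\,\xi .
\end{equation}
Indeed, $\xi$ is killed by the operators
$$
Z_{ab}=-X_{e_a,Je_b}:\ u\mapsto\langle e_b,u\rangle e_a-\langle Je_a,u\rangle Je_b .
$$
For $u,v\in\Hq$, direct summation gives
$$
\sum_{a,b}Z_{ab}u\otimes E_{ba}v=v\otimes u-(u\cdot v)\,\omega_0,\qquad
\sum_{a,b}E_{ba}Z_{ab}u=(2g+1)u .
$$
Applying $E_{ba}$ to the last factor of $Z_{ab}\xi=0$ and summing over $a,b$, we obtain
\eqref{eq:cas}.

The operator $G_m$ commutes with $\Sym_n$ and takes invariant values. It therefore acts on
each $U_\la$ by a scalar, which we determine by induction on $m$. Let $(r,c)$ be the last
box in the last row of $\la$. Put $\kappa=\la\setminus(r,c)$ and
$\rho=\la^\delta\setminus(2r,c)$, and take $\xi\neq0$ in the summand $\rho_{\Sym_{n-1}}$
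of $U_\la$. Then $Y\xi=(c-2r)\xi$. The map $K_i$ preserves invariance and is equivariant
for the permutations fixing $i$ and $n$. So $K_i\xi$ lies in the sum of the $U_\sigma$ with
$|\sigma|=m-1$ and $\sigma^\delta\subset\rho$. The only such $\sigma$ is $\kappa$. Hence
$$
G_m\xi=\theta_\kappa\sum_{i<n}K_i^*K_i\,\xi=\theta_\kappa(2g+1-2r+c)\,\xi
=\theta_\la\,\xi .\qedhere
$$
\end{proof}

\begin{remark}
The number $\theta_\la$ is the one denoted by $\mu_{\la'}$ in \cite{mss}. It is positive
when $h(\la)\leq g$, so $G_m$ is invertible on $(\Hq^{\otimes 2m})^{\Sp}$. Thus the $a_C$
span this space, and Weyl's first fundamental theorem also appears as a consequence of
the decomposition.
\end{remark}

\end{document}
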